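\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Comment on the common expansion for the interface tension of Bose-Einstein
condensates and type-I superconductors: all orders, divergence and Borel sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This comment extends to all orders the known agreement between the leading
corrections to the interface tension of strongly segregated Bose-Einstein
condensates and of extreme type-I superconductors. We prove that both expansions
are Taylor series of one smooth symmetric function of two variables, with a
remainder bound uniform in the ratio of the healing lengths. In particular the
next coefficients, reported to be different, are equal. We also prove that both
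series diverge and that their Borel sums are the exact tensions. The high-order
coefficients obey a common factorial law, whose prefactor is given by the tail of
the universal phase boundary profile.
\end{abstract}

\maketitle

The interface tension of two immiscible condensates has been studied by both formal
and rigorous methods. For strong segregation Van Schaeybroeck\cite{Schaeybroeck08}
proposed the formula
\begin{equation}
\gamma_{12}=A^*(\xi_1+\xi_2)P-\left[B^*+
\left(\frac{\xi_1}{\xi_2}+\frac{\xi_2}{\xi_1}\right)
\left(\frac{C^*}{\sqrt K}+\frac{D^*}{K}\right)+\dots\right]P\varsigma_0 ,
\label{bec}
\end{equation}
with $A^*=4\sqrt2/3$. Its counterpart in the Ginzburg-Landau (GL) theory of
superconductors is\cite{Ginzburg50,Mishonov88,Boulter96}
\begin{equation}
\gamma=A^*\xi P-\left[B^*+\tilde C^*\varkappa+\tilde D^*\varkappa^2+\dots\right]P\varsigma_0 .
\label{sc}
\end{equation}
Mishonov\cite{Mishonov15} pointed out that $B^*\approx2.056$ is the same in both
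formulas (see also Ref.~\onlinecite{Indekeu15}). He traced it to the universal
equations
\begin{equation}
\cX''=\cY^2\cX,\quad \cY''=\cX^2\cY,\quad \cY(\tau)=\cX(-\tau),\quad \cX'(+\infty)=1,
\qquad B^*=2^{9/4}\int_{-\infty}^{\infty}(1-\cX')\cX'\,\dd\tau ,
\label{univ}
\end{equation}
and suggested that the further terms follow by perturbing this instanton.

Goldman and Merlet\cite{Goldman17} proved the leading term of Eq.~(\ref{bec}).
The strongest rigorous result known to us is that of Aftalion and
Sourdis,\cite{Aftalion17} who obtained the $B^*$ term for $\xi_1=\xi_2$ with a
remainder $O(K^{-3/4}\ln^3K)$. That remainder is larger than the $C^*$ term, and
beyond it the calculations are formal or numerical. Van
Schaeybroeck\cite{Schaeybroeck08} noticed that the condensate equations reduce to
the GL equations when the healing lengths are very different. He nevertheless found
$C^*/4=0.055$, against the value $\tilde C^*/4=0.06653$ of Boulter and
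Indekeu,\cite{Boulter96} and ascribed this to a difference between the two problems
at that order. Here we establish both expansions to every order and decide whether
they converge.

For the condensates, $\xi_1$ and $\xi_2$ are the healing lengths, $K>1$ is the
relative interspecies repulsion, $P$ is the pressure, and
$\varsigma_0=\sqrt{\xi_1\xi_2}/K^{1/4}$. For the superconductor, $\xi$ is the
coherence length, $\lambda=\varkappa\xi$ is the penetration depth,
$P=B_{\rm c}^2/2\mu_0$, and $\varsigma_0=\sqrt{\xi\lambda}$. The tensions are the
minima, over profiles joining the two bulk phases, of
\begin{gather*}
P\int\left[2\xi_1^2(\dd_z\psi_1)^2+2\xi_2^2(\dd_z\psi_2)^2+(1-\psi_1^2)^2
+(1-\psi_2^2)^2-1+2K\psi_1^2\psi_2^2\right]\dd z,\\
P\int\left[2\xi^2(\dd_z\psi)^2+(1-\psi^2)^2-1+(\dd_zA/B_{\rm c}-1)^2
+\psi^2A^2/(\lambda B_{\rm c})^2\right]\dd z,
\end{gather*}
where $A$ is the vector potential. Put $\ell=2^{1/4}\varsigma_0$ and $z=\ell\tau$.
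Substitute $\psi_1=\sqrt a\,X$, $\psi_2=\sqrt b\,Y$ in the first integral, and
$\psi=(\varkappa/\sqrt2)^{1/2}X$, $A=-B_{\rm c}\ell Y$ in the second. This gives,
with no approximation,
\begin{equation}
\gamma_{12}=A^*(\xi_1+\xi_2)P-P\ell F(a,b),\qquad
\gamma=A^*\xi P-P\ell F(\varkappa/\sqrt2,0),\qquad
a=\frac{\xi_2}{\xi_1\sqrt{2K}},\quad b=\frac{\xi_1}{\xi_2\sqrt{2K}},
\label{both}
\end{equation}
where
\begin{equation}
F(a,b)=F(b,a)=-\inf\int_{-\infty}^{\infty}
\left[(X'-1+aX^2)^2+(Y'+1-bY^2)^2+X^2Y^2-1\right]\dd\tau .
\label{F}
\end{equation}
The profiles run from $(0,b^{-1/2})$ to $(a^{-1/2},0)$, with $0^{-1/2}=+\infty$.

We use the following known facts about
Eq.~(\ref{univ}).\cite{BLWZ,BTWW,Aftalion17} It has a unique positive solution, and
$0<\cX'<1$. As $\tau\to+\infty$, the functions $\cX-\tau-{\rm const}$ and $\cY$ and
their derivatives are $O(e^{-c\tau^2})$ with $c>0$. Every bounded solution of the
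linearized system is a multiple of $(\cX',\cY')$. The Liouville-Green asymptotics
for $\cY''=\cX^2\cY$ then gives $\cY'\sim-\cX\cY$ and defines a second universal
constant,
\begin{equation}
\Lambda=\lim_{\tau\to+\infty}\cX\cY^2e^{\cX^2},\qquad 0<\Lambda<\infty .
\label{Lambda}
\end{equation}

Our result is that, for some $r>0$, the following statements hold.

(i) For all $K>1$ and all $\varkappa>0$, the first two terms of Eqs.~(\ref{bec}) and
(\ref{sc}) are upper bounds for the tensions: $F(a,b)\ge F(0,0)=2^{-1/4}B^*$.

(ii) The function $F$ is infinitely differentiable on the closed square
$0\le a,b\le r/2$. Its Taylor series $\sum f_{jk}a^jb^k$ at the origin has
$f_{jk}=f_{kj}$ and $f_{10}=2\int\cX^2(1-\cX')\,\dd\tau$.

(iii) For $0\le\rho\le1$ put $c_n(\rho)=\sum_{k=0}^nf_{n-k,k}\rho^k$. There is a
constant $C$ such that for all $N\ge1$, all $0\le a\le r/2$ and all $\rho$,
\begin{equation}
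\Big|F(a,\rho a)-\sum_{n<N}c_n(\rho)a^n\Big|\le C\,(N-1)!\left(\frac{a}{2\pi}\right)^N .
\label{gevrey}
\end{equation}
The Borel transform $\mathcal B_\rho(t)=\sum c_n(\rho)t^n/n!$ continues
holomorphically to the strip $|\im t|<2\pi$, and
\begin{equation}
F(a,\rho a)=\int_0^\infty e^{-t}\,\mathcal B_\rho(at)\,\dd t .
\label{borel}
\end{equation}

(iv) For every fixed $\rho$ the series has zero radius of convergence. More
precisely, as $n\to\infty$,
\begin{equation}
c_n(\rho)=\nu\,\frac{2\sqrt2\,\Lambda}{\pi}\,\frac{(n-1)!}{(2\pi)^n}
\left[\cos\frac{\pi n}{2}+o(1)\right],
\label{large}
\end{equation}
with $\nu=1$ for $0\le\rho<1$ and $\nu=2$ for $\rho=1$.

The superconductor is the case $\rho=0$. The condensates, labeled so that
$\xi_1\le\xi_2$, are the case $\rho=\xi_1^2/\xi_2^2$. At first order, (ii) and
Eq.~(\ref{both}) give
\begin{equation}
C^*=\tilde C^*=2^{3/4}\int_{-\infty}^{\infty}\cX^2(1-\cX')\,\dd\tau ,
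\label{Cstar}
\end{equation}
so the two published numbers cannot both be correct. At second order the term in the
square bracket of Eq.~(\ref{bec}) is
\begin{equation}
\frac1K\left[\tilde D^*\left(\frac{\xi_1^2}{\xi_2^2}+\frac{\xi_2^2}{\xi_1^2}\right)
+2^{-3/4}f_{11}\right].
\end{equation}
Thus $D^*$, obtained by a fit in Ref.~\onlinecite{Schaeybroeck08}, is not a
coefficient of the asymptotic expansion.

The proof has five steps. We continue $F$ to complex $a$ and $b$, calculate its
exponentially small jump across the imaginary axis, and insert the jump in Cauchy's
formula. This last device is classical. It underlies the dispersion relations of
Bender and Wu\cite{Bender73} and the Ramis-Sibuya theorem, which Fruchard and
Sch\"afke\cite{Fruchard10} adapted to turning points.

\medskip
\emph{First}, we show that a monotone trajectory gives the absolute minimum. The
equations of the fictitious particle are
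\begin{equation}
X''=\tfrac12U_X,\quad Y''=\tfrac12U_Y,\quad X'^2+Y'^2=U,\qquad
U=(1-aX^2)^2+(1-bY^2)^2-1+X^2Y^2 .
\label{EL}
\end{equation}
Suppose that a solution has the required end points and $X'>0>Y'$. We claim that
\begin{equation}
F(a,b)=2\int\omega,\qquad \omega=(1-aX^2-X')\,\dd X-(1-bY^2+Y')\,\dd Y,
\label{omega}
\end{equation}
provided the integral along this solution converges absolutely. The argument is a
calibration of Bogomol'nyi type. The function
$Q(s,t)=U(X(s),Y(t))-X'(s)^2-Y'(t)^2$ vanishes for $s=t$, and
\[
\partial_sQ=2X(s)X'(s)\left[Y(t)^2-Y(s)^2\right]
\]
has the sign of $s-t$. Hence $Q\ge0$. Defining $V_1(X(\tau))=X'(\tau)$ and
$V_2(Y(\tau))=-Y'(\tau)$, we get $U(x,y)\ge V_1(x)^2+V_2(y)^2$. Extend $V_1$ and
$V_2$ evenly, and by zero outside these ranges. The inequality persists, because $U$
increases with $x^2$ for $ax^2>1$ and with $y^2$ for $by^2>1$. Every profile
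$(x,y)$ therefore satisfies
\[
x'^2+y'^2+U(x,y)\ge2V_1(x)x'-2V_2(y)y',
\]
with equality for $(X,Y)$. The integrand of Eq.~(\ref{F}) is the left side plus
$-2(1-ax^2)x'+2(1-by^2)y'$. It is thus bounded below by a total derivative whose
integral is $-2\int\omega$. This proves Eq.~(\ref{omega}), and in particular
$F(0,0)=2^{-1/4}B^*$.

Now take the trial functions $X=\tanh(\sqrt a\,\cX)/\sqrt a$ and
$Y=\tanh(\sqrt b\,\cY)/\sqrt b$. They satisfy $X\le\cX$ and
$X'-1+aX^2=(1-aX^2)(\cX'-1)$, and similarly for $Y$. The integrand of
Eq.~(\ref{F}) is then pointwise no larger than that of the universal solution at
$a=b=0$. This proves (i).

\medskip
\emph{Second}, we construct the right tail of the trajectory for complex
$|a|,|b|\le r$. We fix a large number $L$ and then a small $r\le1/L$, which will be
decreased finitely many times. Introduce a new independent variable $\sigma$ and a
new momentum $Z$ by
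\[
w=1-aX^2=e^{-a\sigma},\qquad p=X^2=\frac{1-e^{-a\sigma}}{a},\qquad Z=\frac{Y'}{X},
\]
with $p=\sigma$ for $a=0$. The energy integral gives $X'=w\sqrt{1+\cN}$, so that
$\dd\sigma/\dd\tau=2X\sqrt{1+\cN}$. Equation~(\ref{EL}) becomes
\begin{equation}
Y_\sigma=\frac{Z}{2\sqrt{1+\cN}},\qquad
Z_\sigma=\frac{(p-2b+2b^2Y^2)Y}{2p\sqrt{1+\cN}}-\frac{wZ}{2p},\qquad
\cN=\frac{p(Y^2-Z^2)-2bY^2+b^2Y^4}{w^2}.
\label{tail}
\end{equation}
The path to infinity must avoid the zeros $\sigma=2\pi ik/a$ of $p$.

Put $\theta=-\pi/4$ in the closed first and third quadrants of the $a$ plane, and
$\theta=\pi/4$ in the other two. Let $\sigma_*=7\pi/(4|a|)$ and
$L\le\sigma_1\le\sigma_*$. We denote by $\Pi$ either the ray
$\sigma_1+te^{i\theta}$, $t\ge0$, or the half-strip swept by the parallel rays
starting from $[\sigma_1,\sigma_*]$. For real $a$ we also allow any $\sigma_1\ge L$,
with $\Pi$ the wedge $|\arg(\sigma-\sigma_1)|\le\pi/4$ or any ray from its vertex
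within it.

In all cases $|\sigma|\le\sqrt2\re\sigma$ on $\Pi$, and $\zeta=a\sigma$ lies in the
star-shaped set $|\zeta|\le7\pi/4+\sqrt2\,|\re\zeta|$. On this set
$h(\zeta)=\zeta/(e^\zeta-1)$ has no poles and has a bounded derivative. Since
$w/p=h(a\sigma)/\sigma$ and $1/p=w/p+a$, we obtain, with an absolute constant $C$,
\begin{equation}
|1/p|+|w/p|\le C/L,\qquad |\partial_a(w/p)|\le C,\qquad
(1+|p|)/|w|^2\le C|\sigma|e^{3r|\sigma|}.
\label{coef}
\end{equation}
In the variables $s=(Y-Z)/2$ and $u=(Y+Z)/2$, Eq.~(\ref{tail}) reads
$s_\sigma=-s/2+g_1$, $u_\sigma=u/2+g_2$. The functions $g_j$ are odd and holomorphic
in $(s,u)$ for $|s|,|u|\le4e^{-\re\sigma/8}$. By Eq.~(\ref{coef}) their Lipschitz
constant there is $O(1/L)$. For $|Y_1|<e^{-\sigma_1/8}$ consider the Lyapunov-Perron
equations
\begin{equation}
\begin{split}
u(\sigma)&=-\int_\sigma^\infty e^{(\sigma-\sigma')/2}g_2\,\dd\sigma',\\
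s(\sigma)&=e^{(\sigma_1-\sigma)/2}\left[Y_1+\int_{\sigma_1}^\infty
e^{(\sigma_1-\sigma')/2}g_2\,\dd\sigma'\right]
+\int_{\sigma_1}^\sigma e^{(\sigma'-\sigma)/2}g_1\,\dd\sigma' ,
\end{split}
\label{LP}
\end{equation}
with straight paths in $\Pi$. We work with functions continuous on $\Pi$ and
holomorphic in its interior, with the norm
$\sup e^{2\re(\sigma-\sigma_1)/5}\max(|s|,|u|)$. On the paths
$|\dd\sigma'|\le\sqrt2\,\dd\re\sigma'$, and $2/5<1/2$. The right side of
Eq.~(\ref{LP}) is therefore a contraction, with constant $O(1/L)$, of the ball of
radius $2e^{-\sigma_1/8}$.

The fixed point is the only solution of Eq.~(\ref{tail}) in this ball with
$Y(\sigma_1)=Y_1$, and its norm is at most $2|Y_1|$. By uniqueness, the solutions on
different domains $\Pi$ agree under restriction. Write
$Z(\sigma_1)=\Phi(\sigma_1,Y_1)$. The function $\Phi$ is odd and holomorphic in
$Y_1$. From $Z=2u-Y$ and the Schwarz lemma,
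\begin{equation}
\Phi(\sigma,Y)=-Y\,[1+O(1/L)],\qquad
\Phi(\sigma,Y)=\phi(\sigma)Y+O(e^{\sigma/4}|Y|^3)\qquad(|Y|<e^{-\sigma/8}).
\label{Phi}
\end{equation}
Restricting the solution from the half-strip or wedge to later rays shows that the
graph $Z=\Phi(\sigma,Y)$ is invariant as $\sigma$ increases along the real axis. On
the graph $Y_\sigma=-[\frac12+O(1/L)]Y$, so the condition $|Y|<e^{-\sigma/8}$ is
preserved.

On a fixed ray the contraction is holomorphic in $b$. By Eq.~(\ref{coef}) it is
continuous in $a$ on the closed quadrant, including $a=0$, and holomorphic inside.
For real $a$ the two values of $\theta$ give the same $\Phi$, because both rays lie
in the wedge. By Morera's theorem we obtain two functions $\Phi_\pm$, continuous on
the closed half-discs $\pm\re a\ge0$ and holomorphic inside. Both are defined for
imaginary $a$, and they coincide at $a=0$.

Continue $X=\sqrt p$ from its value near $\sqrt L$ at $\sigma=L$. The tail
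contributes $R+Y_1-bY_1^3/3$ to $\int\omega$, where
$R(\sigma_1,Y_1)=\int_{\sigma_1}^\infty[(w-X')\,\dd X-Y'\,\dd Y]$. The integrand
decays exponentially, and by Cauchy's estimate so do the variations of $Y$ and $Z$.
The first variation of the abbreviated action therefore has no term at infinity,
and gives
\begin{equation}
R_Y=Y'=X\Phi,\qquad w+R_X=X',\qquad (w+R_X)^2+R_Y^2=U,\qquad R(\sigma,0)=0 .
\label{HJ}
\end{equation}
The left tail is obtained by the exchange $(X,a,\tau)\leftrightarrow(Y,b,-\tau)$.
It has two branches in $b$ and is holomorphic in $a$ on the whole disc.

\medskip
\emph{Third}, we join the tails. By Eq.~(\ref{Lambda}), for large $L$ the universal
solution lies in the above ball, so both its tails are among those constructed for
$a=b=0$. Label the left tail by the value $q$ of $X$ at its starting point, and let
$q_0$ be the universal value. Continue this solution by Eq.~(\ref{EL}) until it
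reaches the section $X^2=p(L)$. The universal solution does so transversally and in
a finite time. The arrival values $Y=Y_1(q)$ and $Y'=V(q)$ are therefore holomorphic
near $q_0$ and depend on $a,b$ as regularly as the left tail does. The matching
condition is
\[
M(q)\equiv V(q)-R_Y(L,Y_1(q))=0 .
\]

For $a=b=0$ the root $q_0$ is simple. Indeed, suppose that $\dd M/\dd q=0$ there,
and measure time from the arrival at the section. The $q$ derivatives of the
incoming solution and of the right tail then have equal Cauchy data. Together they
form a solution $(\delta X,\delta Y)$ of the linearized system on the whole line,
with $\delta X(0)=0$. On the right tail
$\tau=\int_L^\sigma\dd\sigma/(2X\sqrt{1+\cN})$ has a bounded variation $\delta\tau$,
because $\delta\cN$ decays exponentially. So $\delta X=-\cX'\delta\tau$ and
$\delta Y=\delta Y|_\sigma-\cY'\delta\tau$ are bounded, and the same holds on the
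left. Hence $(\delta X,\delta Y)$ is a multiple of $(\cX',\cY')$, and it vanishes
because $\delta X(0)=0$. This contradicts $\delta q=1$ on the transversal section
where the left tail starts.

By Rouch\'e's theorem the simple root persists for small $a$ and $b$. Evaluating
$2\int\omega$ on the matched trajectory gives four functions $F_{\pm\pm}(a,b)$, where
the signs refer to $\re a$ and $\re b$. Each is continuous on a product of closed
half-discs and holomorphic in each variable inside its half-disc. By local
uniqueness they respect complex conjugation and the exchange $a\leftrightarrow b$.

For $a,b\ge0$ the trajectory is real. It has $X'>0>Y'$ on the tails by
Eq.~(\ref{Phi}), and between them because it is close to the universal solution. It
approaches the required end points as $\tau\to\pm\infty$, since $X\le\sqrt\sigma$
makes the integral for $\tau$ diverge. By the first step, $F_{++}=F$ for $a,b\ge0$.

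We shall also need the value $S(q)$ of $2\int\omega$ along the incoming solution
followed by the right tail starting at $Y_1(q)$, whether or not they match. Its
first variation is
\begin{equation}
\dd S/\dd q=-2M\,\dd Y_1/\dd q ,
\label{stat}
\end{equation}
so $S$ is stationary at the root of $M$.

\medskip
\emph{Fourth}, we calculate the jump. Fix either branch in $b$ and omit its index.
We claim that, as $\epsilon\to0^+$ and $b\to0$,
\begin{equation}
F_+(i\epsilon,b)-F_-(i\epsilon,b)=-2\sqrt2\,i\Lambda\,e^{-2\pi/\epsilon}\,[1+o(1)] .
\label{jump}
\end{equation}

Let $a=i\epsilon$ and begin with the tail equation linearized at $Y=0$,
\begin{equation}
w\,\dd_X(w\,\dd_Xv)=(X^2-2b)\,v .
\label{lin}
\end{equation}
This is the P\"oschl-Teller equation. With $\vartheta=w\,\dd/\dd w$ it takes the
hypergeometric form
\[
(\vartheta^2-m_1^2)v=w\left[(\vartheta+\tfrac14)^2-m_2^2\right]v,\qquad
m_1=\frac{\sqrt{1-2ab}}{2a},\quad m_2=\frac{\sqrt{1+a^2/4}}{2a}.
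\]
Put $\alpha=m_1-m_2+\frac14=\frac14+o(1)$ and
$\beta=m_1+m_2+\frac14=a^{-1}+\frac14+o(1)$. On the ray defining $\Phi_+$ we have
$w\to0$, and on the ray defining $\Phi_-$ we have $w\to\infty$. The solutions that
decay along these rays are
\[
v_+\propto w^{m_1}\,{}_2F_1(\alpha,\beta;\alpha+\beta+\tfrac12;w),\qquad
v_-\propto w^{m_2-1/4}\,{}_2F_1(\alpha,\tfrac12-\beta;\alpha-\beta+1;1/w),
\]
and $\dd_\sigma v_\pm=\frac12\phi_\pm v_\pm$ on $[L,\sigma_*]$. Continue them along
real $\sigma$ to $X=0$. Normalize them to 1 there and let $l_\pm=\dd_Xv_\pm(0)$.
With $G(x)=\Gamma(x+\frac12)/\Gamma(x)$, the Gauss connection formula gives
\[
{}_2F_1(\alpha,\beta;\alpha+\beta+\tfrac12;w)\propto1-2G(\alpha)G(\beta)\sqrt{1-w}+O(1-w).
\]
We apply it to both solutions and use $\sqrt{-a}=-i\sqrt a$ and
$G(\frac12-\beta)=G(\beta)\cot\pi\beta$. The result is
\[
l_+=-2\sqrt a\,G(\alpha)G(\beta),\qquad
l_-=-i\,l_+\cot\pi\beta=l_+\,\frac{1+e^{-2\pi i\beta}}{1-e^{-2\pi i\beta}} .
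\]
By Stirling's formula $\sqrt a\,G(\beta)\to1$, while
$e^{-2\pi i\beta}\sim-ie^{-2\pi/\epsilon}$. Hence
\begin{equation}
l_\pm\to-2G(\tfrac14),\qquad l_+-l_-\sim-4i\,G(\tfrac14)\,e^{-2\pi/\epsilon}.
\label{ljump}
\end{equation}
On bounded intervals of $\sigma$, both $v_\pm$ therefore tend to the solution of
$\dd_X^2v=X^2v$ with these limiting initial data. It is given by a Macdonald
function,
\begin{equation}
v_0=\frac{\sqrt{2X}\,{\rm K}_{1/4}(X^2/2)}{\Gamma(1/4)}
\sim\frac{\sqrt{2\pi/X}}{\Gamma(1/4)}\,e^{-X^2/2}\qquad(X\to\infty).
\label{v0}
\end{equation}
The constancy of the Wronskian of Eq.~(\ref{lin}) also gives
$X(\phi_+-\phi_-)=(l_+-l_-)/(v_+v_-)$.

We now return to the nonlinear problem and put $\Delta=R_+-R_-$. Subtracting the two
Hamilton-Jacobi equations (\ref{HJ}) gives
$(X'_++X'_-)\Delta_X+(Y'_++Y'_-)\Delta_Y=0$. So $\Delta$ is exactly constant along
the solutions of
\begin{equation}
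Y_\sigma=\frac{\Phi_++\Phi_-}{2\left(\sqrt{1+\cN_+}+\sqrt{1+\cN_-}\right)},
\qquad Y(L)=Y_1,\qquad L\le\sigma\le\sigma_* .
\label{mean}
\end{equation}
By Eq.~(\ref{Phi}) these solutions obey $|Y|\le|Y_1|e^{-2(\sigma-L)/5}$. We evaluate
$\Delta=X\int_0^Y(\Phi_+-\Phi_-)\,\dd Y$ at $\sigma_*$, where $|X|^2\le2/\epsilon$.
The second estimate in Eq.~(\ref{Phi}) gives
\begin{equation}
\Delta(L,Y_1)=\frac{l_+-l_-}{2}\,\frac{Y^2}{v_+v_-}\bigg|_{\sigma_*}
+O\!\left(\epsilon^{-1/2}e^{-27\sigma_*/20}\right).
\label{Delta}
\end{equation}
Since $27\sigma_*/20=189\pi/(80\epsilon)$, the error is $o(e^{-2\pi/\epsilon})$.

Equations (\ref{Phi}) and (\ref{mean}) also give, uniformly in $\epsilon$, $b$ and
$Y_1$,
\[
\dd_\sigma\ln\frac{Y^2}{v_+v_-}=O(e^{\sigma/4}|Y|^2)=O(e^{-\sigma/2}).
\]
Thus $Y^2/(v_+v_-)$ is bounded, and $\Delta(L,Y_1)=O(e^{-2\pi/\epsilon})$ on the
whole disc $|Y_1|<e^{-L/8}$. Now let $\epsilon,b\to0$ while $Y_1$ tends to its
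universal value. On bounded intervals the solution of Eq.~(\ref{mean}) tends to
$\cY$, by the continuity of $\Phi_\pm$. The integrable bound above lets us
interchange this limit with $\sigma\to\infty$. By Eqs.~(\ref{Lambda}) and
(\ref{v0}),
\[
\frac{Y^2}{v_+v_-}\bigg|_{\sigma_*}\longrightarrow
\lim_{\sigma\to\infty}\frac{\cY^2}{v_0^2}=\frac{\Lambda\,\Gamma(1/4)^2}{2\pi}.
\]
With Eq.~(\ref{ljump}) and $\Gamma(\frac14)\Gamma(\frac34)=\sqrt2\,\pi$,
Eq.~(\ref{Delta}) becomes $\Delta(L,Y_1)\sim-\sqrt2\,i\Lambda e^{-2\pi/\epsilon}$.

The incoming solution is the same for both signs. Hence
$S_+-S_-=2\Delta(L,Y_1(q))$ and $M_+-M_-=-\Delta_Y(L,Y_1(q))$. The latter is
$O(e^{-2\pi/\epsilon})$ by Cauchy's estimate, so the simple roots $q_\pm$ differ by
$O(e^{-2\pi/\epsilon})$. The stationarity (\ref{stat}) then gives
\[
F_+-F_-=S_+(q_+)-S_-(q_-)=2\Delta(L,Y_1(q_+))+O(e^{-4\pi/\epsilon}),
\]
which proves Eq.~(\ref{jump}). Complex conjugation gives the jump at
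$a=-i\epsilon$, and symmetry gives the jump in $b$. After decreasing $r$, these
jumps are bounded by $Ce^{-2\pi/|a|}$ and $Ce^{-2\pi/|b|}$ for all $|a|,|b|\le r$.

\medskip
\emph{Fifth}, we apply Cauchy's formula to the two half-discs and add the results.
The contour $\mathcal C$ consists of the circle $|\zeta|=r$, which carries the
boundary values, and the diameter from $ir$ to $-ir$, which carries the jump. Doing
this in both variables gives, for $0<a,b\le r/2$,
\[
F(a,b)=\frac1{(2\pi i)^2}\int_{\mathcal C}\int_{\mathcal C}
\frac{H(\zeta_1,\zeta_2)\,\dd\zeta_1\dd\zeta_2}{(\zeta_1-a)(\zeta_2-b)} .
\]
Here $H$ is a boundary value, a jump, or a double jump. It is bounded both by
$Ce^{-2\pi/|\zeta_1|}$ and by $Ce^{-2\pi/|\zeta_2|}$, and hence by their geometric
mean. Since $|\zeta_1-a|\ge|\zeta_1|/2$ and $|\zeta_2-b|\ge|\zeta_2|/2$, all
derivatives of $F$ extend continuously to the closed square.

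To find $f_{10}$ we vary Eq.~(\ref{omega}) with respect to $a$. The abbreviated
action $\int(X'\dd X+Y'\dd Y)$ changes by $\frac12\int\partial_aU\,\dd\tau$ plus
boundary terms, and the boundary terms of $\int\omega$ vanish exponentially along
the tails. This gives
\[
\partial_aF=2\int X^2(1-aX^2-X')\,\dd\tau .
\]
The tail estimates are uniform, so we may let $a,b\to0$. This completes the proof of
(ii).

On the line $b=\rho a$ the same construction in one variable gives
\begin{equation}
F(a,\rho a)=\int_{\mathcal C}\frac{\dd\mu(\zeta)}{1-a/\zeta},\qquad
c_n(\rho)=\int_{\mathcal C}\zeta^{-n}\,\dd\mu(\zeta),\qquad
\dd\mu=\frac{J(\zeta)\,\dd\zeta}{2\pi i\zeta}.
\label{disp}
\end{equation}
The function $J$ is bounded on the circle. On the diameter it equals
$(F_{++}-F_{-+})+(F_{-+}-F_{--})$ at $(\zeta,\rho\zeta)$. So
$|J|\le Ce^{-2\pi/|\zeta|}$ uniformly in $\rho$, and by Eq.~(\ref{jump})
\begin{equation}
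J(i\epsilon)\sim-2\sqrt2\,i\Lambda\left(e^{-2\pi/\epsilon}+e^{-2\pi/(\rho\epsilon)}\right)
\sim-2\sqrt2\,i\nu\Lambda\,e^{-2\pi/\epsilon},
\label{J}
\end{equation}
where the second exponential is absent for $\rho=0$.

The remainder in Eq.~(\ref{gevrey}) is
$\int_{\mathcal C}(a/\zeta)^N(1-a/\zeta)^{-1}\dd\mu$, with $|1-a/\zeta|\ge\frac12$.
The circle contributes $O((a/r)^N)$, which is absorbed in the stated bound. The
diameter is controlled by
\begin{equation}
\int_0^\infty e^{-2\pi/\epsilon}\epsilon^{-N-1}\,\dd\epsilon=\frac{(N-1)!}{(2\pi)^N}.
\label{euler}
\end{equation}
This proves Eq.~(\ref{gevrey}). Next, Eq.~(\ref{disp}) gives
$\mathcal B_\rho(t)=\int_{\mathcal C}e^{t/\zeta}\dd\mu$. This integral is
holomorphic for $|\im t|<2\pi$ and is $O(e^{t/r})$ for $t\ge0$. Fubini's theorem
yields Eq.~(\ref{borel}), and (iii) is proved.

Finally, $J(-i\epsilon)=\overline{J(i\epsilon)}$, so that
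\[
c_n(\rho)=-\frac1\pi\im\int_0^ri^{-n}J(i\epsilon)\,\epsilon^{-n-1}\,\dd\epsilon+O(r^{-n}).
\]
For any fixed $\epsilon_0>0$, the range $\epsilon>\epsilon_0$ contributes
$O(\epsilon_0^{-n})$, which is negligible against $(n-1)!/(2\pi)^n$. Equations
(\ref{J}) and (\ref{euler}) now give Eq.~(\ref{large}). Since $\Lambda>0$, the even
coefficients grow factorially, and (iv) is proved.

\medskip
The universal phase boundary thus fixes both ends of the two expansions: the first
coefficients $B^*$ and $C^*$, and, through $\Lambda$, the late ones. In
Eq.~(\ref{sc}) the coefficient of $\varkappa^n$ in the square bracket is
\[
\frac{2^{7/4}\Lambda}{\pi}\,\frac{(n-1)!}{(2\sqrt2\,\pi)^n}
\left[\cos\frac{\pi n}2+o(1)\right].
\]
For the condensates the same law holds with $\varkappa$ replaced by
$\xi_2/(\xi_1\sqrt K)$ when $\xi_1<\xi_2$, and with an extra factor 2 when
$\xi_1=\xi_2$. By Eq.~(\ref{gevrey}), stopping after about
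$2\sqrt2\,\pi/\varkappa$ terms leaves an error
$O(\sqrt\varkappa\,e^{-2\sqrt2\pi/\varkappa})$ in the bracket, so the divergence is
compatible with very accurate truncations. We have not evaluated $\Lambda$, $r$ or
the integral (\ref{Cstar}) numerically, and for odd $n$ Eq.~(\ref{large}) gives only
an upper estimate.

\end{document}
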